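\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\pa}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Smooth Limits of Hypersurfaces and Mori's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}
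\subjclass{Primary: 14J70; Secondary: 14D06, 14R20}
\keywords{Hypersurfaces, smooth limits, and locally nilpotent derivations}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the projective manifolds that occur as limits of
smooth hypersurfaces. We work over $\C$, and write $R=\C[[\tau]]$ and
$K=\C((\tau))$.

\begin{definition}\label{def}
Let $n\geq 2$ and $d\geq 2$. A smooth limit of dimension $n$ and degree $d$
is the closed fiber $(X,L)$ of a smooth projective $R$-scheme $\cX$ with an
ample line bundle $\cL$, whose generic fiber is a hypersurface
$\{f=0\}\subset\PP^{n+1}_K$ of degree $d$ polarized by $\cO(1)$.
\end{definition}

A smooth limit need not be a hypersurface. Let $d=ae$. Mori~\cite{Mori}
observed that a smooth complete intersection
\begin{equation}\label{mori}
G(x)=0,\qquad y^a+g_1(x)y^{a-1}+\cdots+g_a(x)=0
\end{equation}
in $\PP(1^{n+2},e)$, with $\deg G=\deg y=e$, deforms to a hypersurface when
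the first equation is replaced by $G=\tau y$. He asked whether a smooth
limit of prime degree and dimension at least three is always a hypersurface.

Ottem and Schreieder~\cite{OS} proved this for $d=5$, and for $d=7$ when
$n=3$. In lower dimensions there are smooth specializations of prime degree
that are not hypersurfaces. See \cite{Hor} for surfaces, and \cite{Gri,DS}
for curves.

\begin{rem}
For $n\geq3$ the ampleness in Definition~\ref{def} is automatic, because
$b_2(X)=1$, $L^n=d$ and $L$ has sections. For $n=2$ it is an assumption, but
we place no restriction on the Picard number.
\end{rem}

If $|L|$ has no base points, the degree of the associated map divides $d$,
and Mori's question follows quickly. The difficulty lies in the base locus,
which destroys this divisibility. Moreover, the dimensions $h^0(X,L^m)$ may
be larger than on the generic fiber.

We prove a constraint that holds for every smooth limit, whatever its base
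locus and Hilbert function. Let $\phi_m$ denote the rational map given by
the complete linear system $|mL|$.

\begin{theorem}\label{main}
Let $(X,L)$ be a smooth limit of degree $d$ that is not a hypersurface
polarized by $\cO(1)$. Then there is a subfield $k\subset\C(X)$ of finite
index $a$, with $2\leq a<d$, such that
\[
\frac{s}{s'}\in k\quad\text{for all nonzero } s,s'\in H^0(X,L^m)
\text{ and all } m<\frac da.
\]
Thus for $1\leq m<d/a$, either $\phi_m$ is not generically finite, or its
degree is divisible by $a$.
\end{theorem}

In particular, a smooth limit on which $\phi_1$ is birational is a
hypersurface. The range of $m$ is optimal, since $\phi_{d/a}$ is birational
on the varieties~\eqref{mori}. These varieties are characterized as follows.

\begin{theorem}\label{class}
Let $(X,L)$ be a smooth limit of dimension $n$ and degree $d$. Suppose that
the image of $\phi_1$ has dimension $n$ and degree $e$, and that $\phi_e$ is
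birational. Then $|L|$ has no base points, $e$ divides $d$, and $X$ is a
complete intersection~\eqref{mori} with $L=\cO(1)$.
\end{theorem}

For prime degree a weaker hypothesis suffices.

\begin{theorem}\label{prime}
Let $(X,L)$ be a smooth limit of prime degree $d$, and suppose that $\phi_1$
is generically finite of degree $b$. If $\deg\phi_m$ is prime to $b$ for
some $m\leq d/b$, then $X$ is a hypersurface.
\end{theorem}

{\bf Proof of Theorem~\ref{prime}.} Otherwise let $a$ be as in
Theorem~\ref{main}. Since $1<d/a$, the integer $a$ divides $b$. Hence
$m\leq d/a$, and the inequality is strict because $a$ does not divide $d$.
So $a$ also divides $\deg\phi_m$, a contradiction. \qed

\begin{rem}
We do not answer Mori's question in full. The integer $a$ of
Theorem~\ref{main} is not shown to divide $d$. What we prove is that on a
counterexample, either $\phi_1$ is not generically finite, or all the maps
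$\phi_m$ with $m\leq d/\deg\phi_1$ factor through one map of degree at least
two. Since $\deg\phi_1\cdot\deg\phi_1(X)\leq d$, this range contains every
$m$ up to the degree of $\phi_1(X)$.
\end{rem}

The proof degenerates the projective space along with the hypersurface, as
in Hacking's work on plane curves~\cite{Hac}. We regard $\Aff^{n+2}$ as a
deformation of negative weight of the cone $\{f=0\}$, following
Pinkham~\cite{Pin}. We rescale this deformation until its limit is
nontrivial, by a minimization in the manner of Langton~\cite{Lan}. The
limiting ring has derivations of negative degree, the tool used by
Wahl~\cite{Wahl} to characterize projective space. The main observation is
Lemma~\ref{curve}: because $L$ is a line bundle on $X$, the equation of $X$
must have the fastest possible growth along the orbits of such a derivation.

\section{An ambient ring for the limit}

In this section we construct a graded ring that replaces the polynomial
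ring on the closed fiber. Let
\[
W=\Spec_X\bigoplus_{m\in\Z}L^m
\]
be the punctured affine cone over $X$.

Put $\cB=\bigoplus_{m\in\Z}\cL^m$, and let $\cT$ be the sheaf of $R$-linear
derivations of $\cB$ of degree zero. It is a vector bundle on $\cX$, and the
derivations of degree $m$ form the bundle $\cT\otimes\cL^m$. Fix a finite
cover of $\cX$ by affine open sets $U_i$ that meet $X$. Let $C^\bullet_j$ be
the \v Cech complex of $\cT\otimes\cL^{-jd}$, with differential $\delta$.

Let $F$ be a variable of degree $d$. By a \emph{thickening} we mean a
compatible system of sheaves of graded algebras obtained by gluing the
sheaves $\cB|_{U_i}[F]/(F^N)$, $N\geq1$, along $F$-linear graded
automorphisms that are the identity modulo $F$. Isomorphisms of thickenings
are subject to the same conditions. We use the same terminology on either
fiber and after extending $R$.

The gluing maps have the form
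\[
\exp\Big(\sum_{j\geq1}F^jc_j\Big),\qquad c_j\in C^1_j.
\]
The cocycle condition reads
\begin{equation}\label{cocycle}
\delta c_j=P_j(c_1,\dots,c_{j-1}),
\end{equation}
where $P_j$ is a Lie polynomial with rational coefficients. Changing the
local trivializations by $\exp(F^jb)$, with $b\in C^0_j$, leaves
$c_1,\dots,c_{j-1}$ unchanged and alters $c_j$ by $\pm\delta b$.

The formal neighborhood of $\{f=0\}$ in $\Aff^{n+2}_K\setminus\{0\}$ is a
thickening over $K$, with $f$ as the variable. It is locally trivial because
the hypersurface is smooth. The class of its first term $c_1$ is, up to
sign, the extension class of
\[
0\longrightarrow\cT_K\longrightarrow\cO(1)^{\oplus(n+2)}
\xrightarrow{\ df\ }\cO(d)\longrightarrow0.
\]
This class is nonzero, since there are no nonzero maps $\cO(d)\to\cO(1)$.

\begin{prop}\label{limit}
After adjoining a root of $\tau$ and putting $F=\tau^{-t}f$ for a suitable
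rational number $t$, this thickening extends to a thickening over $R$ whose
closed fiber is nontrivial.
\end{prop}

{\bf Proof.} Since $n\geq2$, Serre duality and Serre vanishing give
$j_0\geq1$ such that $H^1(X,\cT|_X\otimes L^{-jd})=0$ for $j>j_0$. The long
exact sequence of multiplication by $\tau$ then shows that
\begin{equation}\label{van}
H^1(C_j^\bullet)=0\quad\text{and}\quad H^2(C_j^\bullet)
\text{ is torsion free}\qquad(j>j_0).
\end{equation}

For a cochain $c_j$ over $K$, let $v(c_j)$ be the largest integer $l$ with
$c_j\in\tau^lC^1_j$, and put $v(0)=\infty$. For a cocycle $c=(c_j)$ over $K$
that represents our thickening, define
\[
t(c)=\max_{1\leq j\leq j_0}\Big(-\frac{v(c_j)}{j}\Big).
\]
These numbers lie in $\frac1{j_0!}\Z$. They are bounded below, because
$H^1(C_1^\bullet)$ is finitely generated and the class of $c_1$ is a fixed
nonzero element of $H^1(C_1^\bullet)\otimes K$. Choose $c$ with $t=t(c)$
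minimal. Among such $c$, choose one for which the first index $j$ attaining
the maximum is as large as possible.

Now adjoin a root of $\tau$ of order $j_0!$. In the variable $F=\tau^{-t}f$
the cocycle becomes $c'_l=\tau^{lt}c_l$. The terms with $l\leq j_0$ are
integral, that is, defined over the extended ring $R$. Their reductions
$\bar c_l$ vanish for $l<j$, so $\bar c_j$ is a cocycle on $X$.

We claim that $\bar c_j$ is not a coboundary. Suppose that
$\bar c_j=\delta\bar b$, and lift $\bar b$ to $b\in C^0_j$. The change of
trivialization
\[
\exp(\pm F^jb)=\exp(\pm f^j\tau^{-jt}b)
\]
is defined over the original field $K$, since $jt=-v(c_j)$ is an integer. It
keeps $c'_1,\dots,c'_{j_0}$ integral and, with the correct sign, makes
$\bar c_1,\dots,\bar c_j$ vanish. So it either decreases $t$ or increases
the first index attaining it. This contradicts the choice of $c$.

Next we make the terms with $l>j_0$ integral, by induction on $l$. If
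$c'_1,\dots,c'_{l-1}$ are integral, then by~\eqref{cocycle} the cochain
$P_l(c'_1,\dots,c'_{l-1})$ is an integral cocycle with torsion class.
By~\eqref{van} it equals $\delta c''$ for an integral cochain $c''$. Then
$c'_l-c''$ is a cocycle over the fraction field, and hence a coboundary,
again by~\eqref{van}. A change of trivialization of order $l$ replaces
$c'_l$ by $c''$. We obtain a thickening over $R$.

Suppose that its closed fiber is trivial. The local automorphisms that
trivialize it glue modulo $F^j$ to an automorphism
$\exp(\sum_{l<j}F^lb_l)$, where the $b_l$ are global derivations. The same
formula defines a global automorphism of the trivial thickening to all
orders. Composing with its inverse, we may assume that the local
automorphisms are the identity modulo $F^j$. Then $\bar c_j$ is a
coboundary, which we have excluded.

\qed

From now on we fix this thickening and keep the letter $R$ for the extended
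ring. The parts of degree zero define a formal scheme along $\cX$, whose
finite truncations are proper and flat over $R$. The part of degree $m$ is
a line bundle on this formal scheme.

\begin{lemma}\label{semi}
Let $\cE$ be a vector bundle on this formal scheme. Its spaces of sections
on the two fibers are finite dimensional, and the dimension on the closed
fiber is at least the dimension on the generic fiber.
\end{lemma}

{\bf Proof.} The $F$-adic filtration of $\cE$ has graded pieces
$\cE|_\cX\otimes\cL^{-jd}$. For large $j$ these have vanishing $H^0$ and
$H^1$ on both fibers. Hence the formal sections on both fibers are the
sections on one finite truncation, where the usual semicontinuity theorem
applies.

\qed

Let $T_m$ be the space of formal sections of degree $m$ on the closed fiber,
and let $T=\bigoplus_mT_m$.

\begin{theorem}\label{ring}
The ring $T$ has the following properties.
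\begin{enumerate}
\item It is a finitely generated, nonnegatively graded, normal domain of
dimension $n+2$, and $F\in T_d$.
\item The restriction map $T/FT\to\bigoplus_mH^0(X,L^m)$ is injective. It is
bijective in all degrees $m<d$ and in all sufficiently large degrees.
\item The closed fiber of the thickening is the formal neighborhood of
$W=\{F=0\}\setminus\{0\}$ in $\Spec T$. In particular $\Spec T$ is smooth
along $W$.
\item The derivations of $T$ of degree $-1$ form a vector space of dimension
at least $n+2$.
\item There is no derivation $\eta$ of $T$ of degree $-d$ with $\eta F=1$.
\end{enumerate}
\end{theorem}

{\bf Proof.} The element $F$ is a nonzerodivisor, and a formal section that
vanishes on $X$ is divisible by $F$. This gives the injectivity in (2), and
shows that $T_m=0$ for $m<0$. If $m<d$, then $H^1(X,L^{m-jd})=0$ for all
$j\geq1$ by Kodaira vanishing, so every section of $L^m$ lifts.

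Let $S=K[x_0,\dots,x_{n+1}]$, and put
\[
r_m=\dim(T/FT)_m,\qquad h_m=h^0(X,L^m),\qquad h'_m=\dim(S/fS)_m.
\]
By Lemma~\ref{semi}, $\dim T_m\geq\dim S_m$. In other words,
\[
\sum_{j\geq0}(h_{m-jd}-r_{m-jd})\leq\sum_{j\geq0}(h_{m-jd}-h'_{m-jd}).
\]
The right side is bounded independently of $m$, because $h_m=h'_m$ for large
$m$. The terms on the left are nonnegative integers. Hence $r_m=h_m$ for all
large $m$, which completes the proof of (2).

It follows that $T/FT$ is a finitely generated domain whose punctured
spectrum is $W$. As $F$ is a nonzerodivisor of positive degree, $T$ is a
finitely generated domain of dimension $n+2$. The natural map from the
truncation of order $N$ of the thickening to $\Spec(T/F^NT)\setminus\{0\}$
is an isomorphism modulo $F$. Both sides are flat over $\C[F]/(F^N)$, so it
is an isomorphism. This proves (3).

A homogeneous element of the normalization of $T$ is regular along $W$. By
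(3) it defines a formal section, so it lies in $T$. This proves (1).

The continuous $R$-linear derivations of degree $-1$ of the thickening,
which are not required to annihilate $F$, form a vector bundle. On the
generic fiber it has the independent sections
$\pa/\pa x_0,\dots,\pa/\pa x_{n+1}$. On the closed fiber a section induces a
derivation of $T$, and by (3) it is determined by that derivation. So (4)
follows from Lemma~\ref{semi}.

Finally, a derivation $\eta$ as in (5) would be locally nilpotent, since its
degree is negative. Taylor's formula would give $T=(\ker\eta)[F]$. By (3)
the thickening would be trivial, contrary to Proposition~\ref{limit}.

\qed

\section{The growth of the equation along an orbit}

In this section we prove Theorems~\ref{main} and~\ref{class}. We first
select a derivation of $T$.

\begin{lemma}\label{der}
If $(X,L)$ is not a hypersurface polarized by $\cO(1)$, then $T$ has a
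nonzero derivation $\theta$ of degree $-1$ with $\theta(T_1)=0$.
\end{lemma}

{\bf Proof.} Suppose not. Then the space of derivations of degree $-1$
embeds in the dual of $T_1$. By Theorem~\ref{ring}(4), there are such
derivations $\theta_0,\dots,\theta_{n+1}$ and elements
$x_0,\dots,x_{n+1}\in T_1$ for which $(\theta_ix_j)$ is the identity matrix.
The $x_j$ are then algebraically independent, so they form a transcendence
basis of $\Frac T$. The Euler derivation and $\sum x_i\theta_i$ agree on
this basis, and hence on $T$. Thus
\[
ms=\sum_{i=0}^{n+1}x_i\,\theta_is\qquad(s\in T_m).
\]
By induction on $m$ we get $T=\C[x_0,\dots,x_{n+1}]$. By
Theorem~\ref{ring}(2), $X$ is the hypersurface $F=0$ and $L=\cO(1)$.

\qed

The next lemma concerns polynomial curves in $\Spec T$.

\begin{lemma}\label{curve}
Let $\Omega\supset\C$ be a field. Let $\gamma\colon T\to\Omega[z]$ be a
homomorphism of $\C$-algebras whose image is not contained in $\Omega$.
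Assume that $\deg\gamma(s)<m$ for all $s\in T_m$ and all $m>0$. Then
$\gamma(F)$ is not constant, and
\begin{equation}\label{growth}
\frac{\deg\gamma(s)}{m}\leq\frac{\deg\gamma(F)}{d}
\qquad(s\in T_m,\ m>0).
\end{equation}
\end{lemma}

{\bf Proof.} Let $\lambda$ be the supremum of the left side
of~\eqref{growth}. It is attained on one of finitely many homogeneous
generators of $T$. So $\lambda$ is rational and $0<\lambda<1$. Let $l\geq2$
be its denominator.

For $s\in T_m$, let $q(s)$ be the coefficient of $z^{\lambda m}$ in
$\gamma(s)$, with $q(s)=0$ if $\lambda m$ is not an integer. Since
$\deg\gamma(s)\leq\lambda m$, this defines a homomorphism
$q\colon T\to\Omega$. It is nonzero on some element of positive degree, and
it vanishes on $T_m$ whenever $l$ does not divide $m$.

Suppose that $q(F)=0$. Then $q$ is an $\Omega$-point of $W$. For every large
$m$ the bundle $L^m$ is globally generated, and its sections lift to $T_m$
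by Theorem~\ref{ring}(2). So $q(T_m)\neq0$ for every large $m$, a
contradiction. Therefore $q(F)\neq0$, that is, $\deg\gamma(F)=\lambda d$.

\qed

For the rest of the paper we assume that $(X,L)$ is not a hypersurface, and
we fix $\theta$ as in Lemma~\ref{der}. It is locally nilpotent. Let
$A=\ker\theta$, a graded subring containing $T_1$. For $s\neq0$ put
\[
\deg_\theta s=\max\{i:\theta^is\neq0\},
\]
which is the degree in $z$ of $\exp(z\theta)s$. We use two standard facts
(see \cite[Chapter 1]{Fre}). The function $\deg_\theta$ is additive on
products. If $\deg_\theta y=1$, then
\begin{equation}\label{slice}
T\otimes_A\Frac A=(\Frac A)[y]
\end{equation}
is a polynomial ring, in which $\deg_\theta$ is the degree in $y$.

If $s\in T_m$ and $m>0$, then $\theta^{m-1}s\in T_1$, so $\theta^ms=0$. Thus
Lemma~\ref{curve} applies to $\exp(z\theta)\colon T\to(\Frac T)[z]$. Writing
$a=\deg_\theta F$, we obtain $1\leq a<d$ and
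\begin{equation}\label{key}
\deg_\theta s\leq\frac{am}{d}\qquad(0\neq s\in T_m).
\end{equation}

\begin{prop}\label{two}
We have $a\geq2$.
\end{prop}

{\bf Proof.} Suppose that $a=1$. Then $c=\theta F$ is a nonzero element of
$A_{d-1}$. We shall show that $\theta/c$ maps $T$ into itself. This
contradicts Theorem~\ref{ring}(5).

Let $\mathfrak p$ be a prime of height one containing $c$, and let $w$ be
its valuation. The prime $\mathfrak p$ is homogeneous. The additive group
action generated by $\theta$ preserves $\{c=0\}$, and hence each of its
components. So $\theta\mathfrak p\subset\mathfrak p$, and
\[
\kappa=\min_{0\neq s\in T}\big(w(\theta s)-w(s)\big)\geq0.
\]
As $T$ is normal, it suffices to prove that $\kappa\geq w(c)$ for every such
$\mathfrak p$.

The associated graded ring $\gr_wT$ is a subring of $E[u]$, where
$E=\Frac(T/\mathfrak p)$ and $u$ is the initial form of a uniformizer. The
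derivation $\theta$ induces a nonzero derivation $\bar\theta$ of $E[u]$,
which raises the degree in $u$ by $\kappa$ and preserves $\gr_wT$. For the
grading that $\gr_wT$ inherits from $T$, the derivation $\bar\theta$ has
degree $-1$ and annihilates the part of degree one. In particular it is
locally nilpotent on $\gr_wT$.

We claim that $\bar\theta$ does not vanish on the subring $T/\mathfrak p$.
Otherwise $\bar\theta=\alpha u^{\kappa+1}\pa/\pa u$ for some $\alpha\in E^*$.
Since $\kappa\geq0$, no power of this derivation annihilates $\beta u^i$
with $\beta\in E^*$ and $i>0$. But $\gr_wT$ contains such elements. This
proves the claim.

Consequently Lemma~\ref{curve} applies to the composition
\[
\gamma\colon T\longrightarrow T/\mathfrak p
\xrightarrow{\ \exp(z\bar\theta)\ }E(u)[z].
\]
It shows that $\bar\theta$ does not annihilate the class of $F$ in
$T/\mathfrak p$. This means that $w(\theta F)=\kappa$, that is,
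$w(c)=\kappa$.

\qed

{\bf Proof of Theorem~\ref{main}.} By Proposition~\ref{two}, $2\leq a<d$.
Since $\deg_\theta$ is additive, $A\cap FT=0$. The element $F$ is prime in
$T$, so in the ring~\eqref{slice} it is an irreducible polynomial of degree
$a$. Hence
\[
[\Frac(T/FT):\Frac A]=a.
\]
Let $k$ be the field of quotients of homogeneous elements of $A$ of equal
degree, and choose $0\neq x\in T_1\subset A$. Then $\Frac A=k(x)$ and
$\Frac(T/FT)=\C(X)(x)$, with $x$ transcendental over $\C(X)$. Therefore
$[\C(X):k]=a$.

If $m<d/a$, then $T_m\subset A$ by~\eqref{key}, while $T_m=H^0(X,L^m)$ by
Theorem~\ref{ring}(2). The theorem follows.

\qed

For the classification we need one more standard fact.

\begin{lemma}\label{free}
If $\phi_1$ is generically finite of degree $b$ and its image has degree
$e$, then $be\leq d$. If equality holds, then $|L|$ has no base points.
\end{lemma}

{\bf Proof.} On a resolution of the base ideal, write the pullback of $L$ as
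$M+B$, where $M$ is the moving part and $B$ is the fixed part. Then
\[
d-be=L^n-M^n=\sum_{i=0}^{n-1}B\cdot L^i\cdot M^{n-1-i},
\]
and every term is nonnegative. Suppose that the base locus is nonempty of
dimension $i$. Cut $X$ by $i$ general members of a very ample multiple of
$L$. On this section the base ideal has finite nonempty support. The term of
index $i$ is a positive multiple of the sum of its multiplicities, so it is
positive.

\qed

{\bf Proof of Theorem~\ref{class}.} A hypersurface is the case $a=1$
of~\eqref{mori}, so we may keep the assumptions and notation above. Let
$b=\deg\phi_1$. By Theorem~\ref{main}, $a$ divides $b$, and $e\geq d/a$
because $\phi_e$ is birational. Lemma~\ref{free} gives
\[
d\geq be\geq ae\geq d.
\]
Thus $a=b$, $d=ae$, and $|L|$ has no base points. Note that $2\leq e<d$.

Since $\phi_e$ is birational, $T_e=H^0(X,L^e)$ is not contained in $A$.
Choose $y\in T_e\setminus A$. By~\eqref{key}, $\deg_\theta y=1$.
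By~\eqref{slice},
\[
F=g_0y^a+g_1y^{a-1}+\cdots+g_a,\qquad g_i\in\Frac A,
\]
where $g_i$ is homogeneous of degree $ie$ and $g_0\neq0$.

We claim that $T=A[y]$. The origin is the only common zero of $T_1$ and $F$,
so $T$ is finite over the polynomial ring $A[F]$. The ring $A=T\cap\Frac A$
is normal. Hence the minimal polynomial
\[
Z^a+\frac{g_1}{g_0}Z^{a-1}+\cdots+\frac{g_a-F}{g_0}
\]
of $y$ over $\Frac A[F]$ has its coefficients in $A[F]$. It follows that
$1/g_0\in A_0=\C$ and that all $g_i$ lie in $A$. We rescale so that $g_0=1$.
Then $F\in A[y]$. So $T$ is integral over the normal ring $A[y]$ and has the
same fraction field, which proves the claim.

In particular $A\cong T/yT$ is finitely generated. Since $F$ is monic in
$y$, every nonzero point of $\Spec A$ is the image of a point of $W$. By
Theorem~\ref{ring}(3), $\Spec A\setminus\{0\}$ is smooth. Also $A_1=T_1$ has
no common zero on it. Thus $Q=\Proj A$ is a projective manifold with an
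ample, globally generated line bundle $H$, and $A=\bigoplus_mH^0(Q,H^m)$ by
normality.

The variety $X$ is the divisor $F=0$ in the total space of $H^e$. The
projection $\pi\colon X\to Q$ is finite of degree $a$, and $\pi^*H=L$. We
have $K_X=(d-n-2)L$ by specialization, and $K_X=\pi^*(K_Q+(d-e)H)$ by
adjunction. Therefore, up to numerical equivalence,
\begin{equation}\label{can}
K_Q\equiv(e-n-2)H.
\end{equation}

Since $a=b$, the system $|H|$ maps $Q$ finitely and birationally onto a
variety of degree $e$. After a general projection we obtain a finite
birational map onto a hypersurface $\{G=0\}\subset\PP^{n+1}$ of degree $e$.
The conductor divisor of this map has class $(e-n-2)H-K_Q$, so it vanishes
by~\eqref{can}. The hypersurface is therefore regular in codimension one,
hence normal, and so it is isomorphic to $Q$. We conclude that
\[
A=\C[x_0,\dots,x_{n+1}]/(G),\qquad
T/FT=\C[x_0,\dots,x_{n+1},y]/(G,F).
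\]
This is the presentation~\eqref{mori}.

\qed

\begin{thebibliography}{99}

\bibitem{DS} K. DeVleming and D. Stapleton.
Smooth limits of plane curves of prime degree and Markov numbers.
{\em J. \'Ec. polytech. Math.}, 11, 2024.

\bibitem{Fre} G. Freudenburg.
{\em Algebraic Theory of Locally Nilpotent Derivations}.
Second edition, Springer, 2017.

\bibitem{Gri} E. Griffin.
Families of quintic surfaces and curves.
{\em Compositio Math.}, 55:33--62, 1985.

\bibitem{Hac} P. Hacking.
Compact moduli of plane curves.
{\em Duke Math. J.}, 124:213--257, 2004.

\bibitem{Hor} E. Horikawa.
On deformations of quintic surfaces.
{\em Invent. Math.}, 31:43--85, 1975.

\bibitem{Lan} S. Langton.
Valuative criteria for families of vector bundles on algebraic varieties.
{\em Ann. of Math.}, 101:88--110, 1975.

\bibitem{Mori} S. Mori.
On a generalization of complete intersections.
{\em J. Math. Kyoto Univ.}, 15:619--646, 1975.

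\bibitem{OS} J. C. Ottem and S. Schreieder.
On deformations of quintic and septic hypersurfaces.
{\em J. Math. Pures Appl.}, 135:140--158, 2020.

\bibitem{Pin} H. Pinkham.
Deformations of algebraic varieties with $G_m$ action.
{\em Ast\'erisque}, 20, 1974.

\bibitem{Wahl} J. Wahl.
A cohomological characterization of $\PP^n$.
{\em Invent. Math.}, 72:315--322, 1983.

\end{thebibliography}

\end{document}
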